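\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Critical Heegaard surfaces via Fox reimbedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Bachman: either the minimal genus common stabilization of two distinct strongly irreducible Heegaard splittings is critical, or the manifold contains an incompressible surface which is not boundary parallel. The proof uses no two-parameter families and no sequences of generalized Heegaard splittings. Their place is taken by Fox's reimbedding theorem and an induction on the complexity of a single surface. We end with a question about manifolds with boundary.
\end{abstract}
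\maketitle

\section{Introduction.}

When a Heegaard surface has disjoint compressing disks on its two sides, one can compress along both, and then keep compressing for as long as possible. Casson and Gordon \cite{cg} showed that either this leads to an incompressible surface, or the splitting is reducible. In a non-Haken manifold, then, a weak reduction leads to a splitting of lower genus. Many choices are made along the way, and it is natural to ask how much the outcome depends on them.

In \cite{b02}, Bachman assembles the weak reductions and destabilizations of a Heegaard surface into the edges of a graph. He calls the surface {\it critical} if these edges do not all lie in one component. His main result (\cite[Theorem 7.1]{b02}) is the following.

\medskip
\noindent {\bf Theorem \ref{t:main}.} {\it Let $M$ be a 3-manifold with empty or incompressible boundary. Let $F$ and $F'$ be non-isotopic strongly irreducible Heegaard surfaces which partition $\partial M$ in the same way, and let $H$ be their common stabilization of least genus. Then either $H$ is critical, or $M$ contains a closed incompressible surface which is not boundary parallel.}
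\medskip

The original proof has two ingredients. The first is a Cerf theory argument, on a two-parameter family of surfaces, which shows that a manifold with a critical splitting has incompressible boundary. The second is a study of sequences of generalized Heegaard splittings which are minimal in a lexicographic order. Both were reworked in \cite{b08}. The first has a shorter and more general proof in \cite{b10}, again by a multi-parameter family. The proof given here needs neither ingredient.

The idea is this. Weak reduction cuts $M$ into chambers, each with a Heegaard surface of lower genus than $H$. To continue, one uses Haken's lemma to cut a chamber and its Heegaard surface along a disk. The difficulty is that the result may depend on how the surface was isotoped to meet the disk. But we only need the result up to stabilization. So instead of cutting off a piece of the chamber, we reimbed that piece in a ball, using Fox's theorem. This is done without looking at the Heegaard surface, and by Waldhausen's theorem it produces a common stabilization of {\it all} the possible results of cutting. An induction then attaches a well defined splitting to each weak reduction, and the theorem follows.

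Several ideas are borrowed. That adjacent edges of the graph give commuting reductions is from \cite{b02}. The induction follows the pattern of Newman's lemma \cite{newman}. Chambers equipped with Heegaard splittings, and the word ``aligned", come from Scharlemann's work on the Goeritz group of $S^3$ \cite{goeritz}, which also seeks to control the choices that follow a weak reduction. Scharlemann and Thompson \cite{st05} extended Fox's theorem to non-Haken manifolds. Our construction of reimbeddings resembles theirs, and Lemma \ref{l:chain} is a variant of their Lemma 3. What appears to be new is the use of reimbedding to prove independence of choices. We do not use the strong form of Haken's lemma \cite{strong}, or the uniqueness theorem for it \cite{fs}.

As in \cite{b02}, surfaces need not be connected. This makes no difference when $M$ is closed. When $\partial M\ne\emptyset$ one could ask for more, namely that the closed surface in the theorem be connected. In the last section we obtain this outside of one exceptional situation. We leave that situation open, and explain why the argument of \cite{b02} does not cover it either.

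\section{Basic Definitions.}

All manifolds are compact, orientable and PL. We write $N(\Delta)$ for a regular neighborhood of $\Delta$, and $X|\Delta$ for the closure of $X-N(\Delta)$.

Let $S$ be a closed surface in the interior of $M$. A {\it surgery disk} for $S$ is a disk $\Delta$ with $\Delta\cap S=\partial\Delta$, and $S_\Delta$ denotes the result of surgering $S$ along it. It is a {\it compressing disk} if $\partial \Delta$ is essential in $S$. We call $S$ {\it incompressible} if it has no compressing disks and no sphere components. We call $S$ {\it boundary parallel} if it cobounds a product with a union of components of $\partial M$. The empty surface counts as boundary parallel.

A {\it compression body} is obtained from $K\times I$, where $K$ is a closed connected surface, by attaching 2- and 3-handles along $K\times\{1\}$. We write $\partial_+$ for $K\times\{0\}$ and $\partial_-$ for the rest of the boundary. A {\it Heegaard surface} cuts a manifold into two compression bodies, and is $\partial_+$ of both. We allow spheres in $\partial_-$ for submanifolds of $M$ but, as in \cite{b02}, not in $\partial M$ itself.

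A {\it stabilization} of a Heegaard surface is the result of an isotopy and the addition of zero or more trivial handles. Up to isotopy there is only one of each genus. A {\it boundary stabilization} tubes the surface, along a vertical arc, to a parallel copy of a boundary component.

\begin{dfn}[\cite{b02}]
Two compressing disks for a Heegaard surface $H$ are {\it equivalent} if some isotopy of $M$ takes $H$ to $H$ and one disk to the other. The equivalence classes are the vertices of a graph, $\Gamma(H)$. Disks on opposite sides of $H$ which meet in at most one point give an edge. We call $H$ {\it strongly irreducible} if it compresses to both sides and $\Gamma(H)$ has no edges, and {\it critical} if at least two components of $\Gamma(H)$ contain edges.
\end{dfn}

We will use four classical theorems.

\begin{thm}[Haken \cite{haken}, Casson--Gordon \cite{cg}]
\label{t:haken}
Let $K$ be a Heegaard surface of $X$.
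\begin{enumerate}
\item If $X$ is reducible, some essential sphere meets $K$ in one circle.
\item If $X$ is irreducible, then given disjoint compressing disks for $\partial X$, we can isotope $K$ to meet each in one circle.
\item If $\partial X$ contains no spheres, $K$ compresses to both sides, and any two compressing disks on opposite sides meet, then $\partial X$ is incompressible.
\end{enumerate}
\end{thm}

(If $\partial X$ contains a sphere then (1) is trivial: push that sphere along a vertical arc until it crosses $K$.)

\begin{thm}[Waldhausen \cite{w1}]
\label{t:wald}
Every Heegaard surface of $S^3$ is a stabilization of the sphere. Hence, if the boundary of a ball $B$ meets a Heegaard surface $K$ in one circle, then $K$ is a stabilization of the Heegaard surface obtained by replacing $K\cap B$ with a disk.
\end{thm}

\begin{thm}[Scharlemann--Thompson \cite{st93}]
\label{t:st}
Let $K$ be a Heegaard surface of a compression body $C$ with no spheres in $\partial_-C$. Then $K$ is a stabilization of the surface obtained from a copy of $\partial_+C$ by boundary stabilizing along those components of $\partial_-C$ which lie on the same side of $K$ as $\partial_+C$.
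\end{thm}

The main case is that of a product, to which the others reduce by Theorem \ref{t:haken}(2). When $M$ is closed we only need handlebodies, for which the statement follows from the previous two theorems.

\begin{thm}[Fox \cite{fox}]
\label{t:fox}
A connected 3-manifold which embeds in $S^3$ has an embedding in $S^3$ whose complementary regions are handlebodies.
\end{thm}

When $\partial M\neq\emptyset$ we also use the fact that a closed connected incompressible surface in $T\times I$ is parallel to $T\times\{0\}$ \cite[Proposition 3.1]{w2}.

A {\it chain} is a sequence of disks, or of spheres, in which consecutive terms are disjoint. The usual surgeries along innermost circles and outermost arcs give three facts about a 3-manifold $X$. Any two compressing disks for $\partial X$ are joined by a chain of compressing disks lying near their union. Any two essential spheres are joined by a chain of essential spheres. If $X$ is reducible, then each properly embedded disk misses some essential sphere.

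\begin{dfn}
An embedding $f:X\to X'$ of connected 3-manifolds is a {\it filling} if, once $f(X)$ is pushed into the interior of $X'$, each complementary region is a compression body meeting $f(X)$ in its $\partial_+$.
\end{dfn}

For example, attaching 2-handles or handlebodies to $X$ gives a filling. A composition of fillings is a filling, and fillings take Heegaard surfaces to Heegaard surfaces.

\section{Preliminary Lemmas}
\label{s:prelim}

Until the proof of Theorem \ref{t:main}, $M$ is an irreducible manifold with empty or incompressible boundary, which is neither $S^3$ nor a product $T\times I$. We fix a Heegaard surface $H$ of genus $g\ge2$.

If $B$ is a ball whose boundary misses a surface $S$, then to {\it erase} $B$ is to replace $S$ with $S-B$. A {\it descendant} is a surface obtained from $H$ by isotopies, surgeries along disks, and erasing balls. We assume:
\begin{equation}
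\text{Every incompressible descendant is boundary parallel.}\tag{$*$}
\end{equation}

Let $c(S)$ be the sum of the squares of the genera of the components of $S$. Surgery along a compressing disk lowers $c$, and no other move raises it. So by compressing, and erasing spheres, we can pass from any descendant to an incompressible one. A non-separating component would leave a non-separating component at every step, contradicting $(*)$. Thus {\it every component of a descendant separates $M$.}

The {\it chambers} of a descendant $S$ are the closures of the components of $M-S$. Every sphere in $M$ bounds exactly one ball, and a sphere in a chamber is essential there if and only if this ball meets $S$. In particular, if all chambers are irreducible then $S$ contains no spheres. If $S$ is boundary parallel, then its chambers are collars of components of $\partial M$, together with one {\it main} chamber homeomorphic to $M$.

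\begin{lem}
\label{l:chain}
Let $S$ be a descendant whose chambers are irreducible. Then either any two compressing disks for $S$ are joined by a chain of compressing disks, or $S$ is a Heegaard surface of $M$.
\end{lem}

\begin{proof}
Suppose disks $\Delta$ and $\Delta'$, in chambers $X$ and $Y$, are not joined by a chain. Then $X\ne Y$, and every compressing disk in $X$ meets every one in $Y$. So all of these disks have boundary on $\Sigma=X\cap Y$, which is a single component of $S$. No other chamber contains a compressing disk, since such a disk would miss both $\Delta$ and $\Delta'$.

Compress $\Sigma$ maximally into $X$ and into $Y$, capping spheres with balls, to get compression bodies $A\subset X$ and $A'\subset Y$. Let $Q=A\cup A'$. By Theorem \ref{t:haken}(3), $\partial Q$ is incompressible in $Q$. Hence $(S-\Sigma)\cup\partial Q$ is incompressible, and by an innermost disk argument so is any union of its components. By $(*)$, the descendants
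\[S_1=(S-\Sigma)\cup\partial_-A \qquad\text{and}\qquad S_2=(S-\Sigma)\cup\partial_-A'\]
are boundary parallel. If $M$ is closed they are empty, so $S=\Sigma$ and $M=Q$, and we are done.

In general, we claim that $Y\cup A$ is the main chamber of $S_1$. If not then it is a collar containing $Q$, and as $\partial Q$ is incompressible, $Q$ is a product. If both ends of $Q$ lay in the same $S_i$, then $Q$ would be a chamber of $S_i$ missing $\partial M$. It would then be the main chamber, and $M$ would be a product. So $\Sigma$ separates the ends of $Q$. Being compressible, $\Sigma$ has a trivial handle and genus at least two, by Theorem \ref{t:st}. But then it has disjoint compressing disks on opposite sides, a contradiction.

It follows that the components of $X-A$ are collars of components of $\partial M$. The same holds for $Y-A'$ by symmetry. Hence $S=\Sigma$, and this is a Heegaard surface.
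\end{proof}

\begin{dfn}
A {\it chamber splitting} $K$ of a descendant $S$ assigns to each chamber $X$ a Heegaard surface $K_X$ of $X$, of genus less than $g$, which has $X\cap S$ on one side and $X\cap\partial M$ on the other.
\end{dfn}

We now extend our two moves to chamber splittings.

\medskip
\noindent {\it Surgery.} A surgery disk $\Delta$ in a chamber $X$ is {\it aligned} with $K$ if it meets $K_X$ in one circle. Surgering $K_X$ along the subdisk of $\Delta$ bounded by this circle gives a Heegaard surface for each component of $X|\Delta$. Indeed, if $\partial\Delta$ is essential this is the usual boundary reduction of a splitting. The side $C$ of $K_X$ which meets $S$ can then be written as $\partial_-C\times I$ with 1-handles attached, so that the annulus $\Delta\cap C$ is vertical. If $\partial\Delta$ bounds a disk $\delta\subset S$, it is the usual decomposition along the sphere $\Delta\cup\delta$. The chamber across $S$ from $\Delta$ gains the 2-handle $N(\Delta)$, and keeps its Heegaard surface. The other chambers do not change. This defines a chamber splitting $K_\Delta$ of $S_\Delta$.

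\medskip
\noindent {\it Erasure.} Let $B$ be a ball whose boundary lies in the interior of a chamber $X$. An {\it erasure} is a pair $(B,e)$, where $e:X\to X\cup B$ is a filling which is the identity outside $B$. The complementary regions of $e(X)$ are then handlebodies in $B$. Such an $e$ always exists: apply Theorem \ref{t:fox} to $X\cap B$ with a ball attached along $\partial B$. Give the chamber $X\cup B$ the surface $e(K_X)$, and leave the chambers outside $B$ alone. This defines a chamber splitting $eK$ of $S-B$. If $B$ misses $S$ then $e$ is a homeomorphism supported in a ball, so it only changes $K$ by an isotopy.

\medskip
The next Lemma replaces cutting by reimbedding. Its point is that the map $r$ does not depend on $K$.

\begin{lem}
\label{l:fold}
Let $\Delta$ be a surgery disk for a descendant $S$. Let $Z'$ be a chamber of $S_\Delta$, arising from the chamber $Z$ of $S$. If $\Delta$ cuts $Z$ into two pieces, $Z'$ and $Z''$, assume that $Z''$ embeds in $S^3$. Then there is a filling $r:Z\to Z'$ such that, for every $K$ aligned with $\Delta$, the surface $r(K_Z)$ is a stabilization of $(K_\Delta)_{Z'}$.

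If $\Delta$ lies in a ball whose boundary is in the interior of $Z\cap Z'$, then $r$ may be taken to be the identity outside that ball.
\end{lem}

\begin{proof}
If $\Delta$ does not lie in $Z$, let $r$ be the inclusion. Otherwise there are two cases.

\medskip
{\bf Case 1.} $\partial\Delta$ does not separate its component of $S$.

Attach a 2-handle to $Z$, abstractly, along a loop $\gamma\subset\partial Z$ which meets $\partial\Delta$ once. It cancels the 1-handle $N(\Delta)$, so the result is $Z'$ with a ball attached along a disk. Suppose $K$ is aligned with $\Delta$. Extend the core of the 2-handle to $K_Z$ by a vertical annulus over $\gamma$. This gives a disk which meets the circle $\Delta\cap K_Z$ once, and lies on the opposite side of $K_Z$ from the subdisk of $\Delta$ bounded by that circle. So surgery along the subdisk is a destabilization.

\medskip
{\bf Case 2.} $\partial\Delta$ separates its component of $S$.

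Since the components of $S_\Delta$ separate $M$, we have $Z=Z'\cup_\Delta Z''$. Use Theorem \ref{t:fox} to embed $Z''$ in $S^3$ with handlebody complementary regions. Remove from $S^3$ a small ball which meets $Z''$ exactly in $\Delta$. What remains is a ball $B_0\supset Z''$, and the inclusion of $Z$ in $Z'\cup_\Delta B_0$ is a filling. If $K$ is aligned with $\Delta$ then $K_Z$ meets $\partial B_0$ in one circle. By Theorem \ref{t:wald} it is a stabilization of $(K_\Delta)_{Z'}$.

\medskip
In both cases we have filled $Z$ to get $Z'$ with a ball attached along a disk. To obtain $r$, absorb this ball into $Z'$ by a homeomorphism. Only points near $\Delta\cup\gamma$, or near $Z''$, are moved. This gives the last assertion.
\end{proof}

\section{An Invariant of Chamber Splittings}

If $G$ is a Heegaard surface of $M$ of genus less than $g$, let $[G]$ denote the isotopy class of its stabilization of genus $g-1$.

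\begin{thm}
\label{t:phi}
One can assign a class $\phi(S,K)$ to each chamber splitting of each descendant, invariantly under isotopies of $M$, so that:
\begin{enumerate}
\item Each descendant $S$ has a chamber $Z$ and a filling $f:Z\to M$ such that $\phi(S,K)=[f(K_Z)]$ for all $K$, and such that all other chambers embed in $S^3$.
\item Erasures, and surgeries along aligned disks, do not change $\phi$.
\item If $S$ is a Heegaard surface of $M$, then $\phi(S,K)=[S]$.
\end{enumerate}
\end{thm}

\noindent {\bf Note.} By (1), isotoping or stabilizing the surfaces $K_X$ within their chambers does not change $\phi$. We will use this repeatedly.

\begin{proof}
Assume that $\phi$ has been constructed for all descendants with $c<n$, and let $c(S)=n$. In the first two stages we define $\phi(S,K)$ to be the value obtained after one simplifying move, and show that the choice of move does not matter. Invariance under isotopies of $M$ is then automatic. In the third stage we check the remaining surgeries.

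\medskip
\noindent \underline{Stage 1:} {\it Surfaces whose chambers are irreducible.}
\medskip

If $S$ has no compressing disk, then by $(*)$ it is boundary parallel. Let $Z$ be the main chamber, let $f$ be the inclusion, and define $\phi$ by (1).

Otherwise, let $\Delta$ be a compressing disk. By induction, (1) holds for $S_\Delta$, with some filling $f':Z'\to M$. Lemma \ref{l:fold} gives a filling $r:Z\to Z'$. Put $f=f'r$, and
\[\phi_\Delta(K)=[f(K_Z)].\]
Each chamber of $S$ other than $Z$ is contained in a chamber of $S_\Delta$ other than $Z'$, or is a boundary connected sum of two such chambers, or of one and a solid torus. So it embeds in $S^3$. By its definition, $\phi_\Delta(K)$ is unchanged when the surfaces of $K$ are isotoped in their chambers. By Lemma \ref{l:fold},
\[\phi_\Delta(K)=\phi(S_\Delta,K_\Delta)\quad\text{whenever $K$ is aligned with $\Delta$.}\]

\begin{clm}
\label{c:disks}
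The class $\phi_\Delta(K)$ does not depend on $\Delta$. If $S$ is a Heegaard surface, it is $[S]$.
\end{clm}

\begin{proof}
Suppose first that $S$ is a Heegaard surface, with sides $X\supset\Delta$ and $Y$. Extend $\Delta$ to a system of disks which cuts $X$ into balls and a collar of $\partial_-X$. By Theorem \ref{t:haken}(2) we may align $K$ with all of them. Surger along these disks, starting with $\Delta$, and erase the resulting spheres, using inclusions as the fillings. We arrive at a boundary parallel surface whose main chamber carries $K_Y$. By induction $\phi_\Delta(K)=[K_Y]$, and by Theorem \ref{t:st} this is $[S]$.

If $S$ is not a Heegaard surface, then by Lemma \ref{l:chain} it suffices to compare disjoint disks $\Delta$ and $\Delta'$. Align $K$ with both. The two surgeries commute, so by induction $\phi_\Delta(K)$ and $\phi_{\Delta'}(K)$ each equal the value of $\phi$ after both.
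\end{proof}

We define $\phi(S,K)=\phi_\Delta(K)$. Then (1) and (3) hold for $S$, and so does (2) for erasures and for compressing disks.

\medskip
\noindent \underline{Stage 2:} {\it Surfaces with a reducible chamber.}
\medskip

We establish (1), and invariance under erasure, by induction on the number of components of $S$. Fix $K$. For each erasure $(B,e)$ with $B\cap S\ne\emptyset$, the class
\[w(B,e)=\phi(S-B,eK)\]
is already defined, and is unchanged by further erasures.

\begin{clm}
The class $w(B,e)$ does not depend on $(B,e)$.
\end{clm}

\begin{proof}
By Theorem \ref{t:haken}(1) there is such a ball $B_0$ whose boundary meets the Heegaard surface of its chamber in one circle. By Theorem \ref{t:wald}, every erasure $(B_0,e)$ takes this surface to a stabilization of one fixed surface. So $w(B_0,e)$ does not depend on $e$. Any other $\partial B$ is joined to $\partial B_0$ by a chain of essential spheres in chambers. It therefore suffices to show that $w(B,\cdot)$ and $w(B',\cdot)$ take the same set of values when $\partial B\cap\partial B'=\emptyset$.

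As $M\ne S^3$, the two balls are disjoint or nested. If they are disjoint then the erasures commute, and both values equal the value after erasing both balls. So assume $B\subset B'$. If their boundaries lie in different chambers, then $(B,e)$ followed by $(B',e')$ has the same result as $(B',e')$ alone, and again $w(B,e)=w(B',e')$.

Finally, suppose both boundaries lie in a chamber $X$. Following $(B,e)$ by an erasure $(B',e'')$ of $S-B$ gives an erasure $(B',e''e)$ of $S$, and $w(B',e''e)=w(B,e)$. Conversely, every erasure $(B',e')$ has this form up to isotopy. The sphere $e'(\partial B)$ bounds a ball in $B'$, which contains $e'(X\cap B)$, and $e'$ preserves orientation. So after an isotopy supported in $B'$ we may assume $e'$ is the identity on $\partial B$. Now let $e$ agree with $e'$ inside $B$, let $e''$ agree with $e'$ outside $B$, and extend each by the identity. Both are fillings, since each handlebody complementary to $e'(X)$ lies on one side of $\partial B$.
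\end{proof}

We define $\phi(S,K)=w(B,e)$. To verify (1), fix one erasure $(B,e)$, with $\partial B$ in the chamber $X$, and let $f':Z'\to M$ be the filling given by (1) for $S-B$. If $Z'=X\cup B$, take $Z=X$ and $f=f'e$. If not, take $Z=Z'$ and $f=f'$. Each other chamber of $S$ lies in $B$ or in a chamber of $S-B$ other than $Z'$, so it embeds in $S^3$.

\medskip
\noindent \underline{Stage 3:} {\it The remaining surgeries.}
\medskip

We have now defined $\phi$ whenever $c\le n$. It satisfies (1) and (3), and is invariant under erasure. Let $\Delta$ be any surgery disk for $S$ which is aligned with $K$. We show that $\phi(S,K)=\phi(S_\Delta,K_\Delta)$, again by induction on the number of components of $S$.

Suppose all chambers are irreducible. By Stage 1 we may assume $\partial\Delta$ is inessential, so that $\Delta$ cuts a ball off its chamber $X$. Erase the corresponding sphere of $S_\Delta$, using the inclusion as the filling, and isotope the remaining surface back to $S$ across this ball. The only net change is that $K_X$ has been replaced by a surface of which it is a stabilization, by Theorem \ref{t:wald}. So $\phi$ is unchanged.

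Now suppose some chamber is reducible. Then there is a ball $B$ which meets $S$, and whose boundary misses $S\cup\Delta$. If $\Delta$ is outside $B$, then the surgery commutes with any erasure $(B,e)$, and by induction
\[\phi(S,K)=\phi(S-B,eK)=\phi\big((S-B)_\Delta,(eK)_\Delta\big)=\phi(S_\Delta,K_\Delta).\]
If $\Delta$ is inside $B$, let $Z$ and $Z'$ be the chambers of $S$ and $S_\Delta$ which contain $\partial B$. If $\Delta$ cuts a second piece off $Z$, then that piece lies in $B$. So Lemma \ref{l:fold} gives a filling $r:Z\to Z'$ which is the identity outside $B$. Choose an erasure $(B,e)$ of $S_\Delta$. Then $(B,er)$ is an erasure of $S$. The two resulting chamber splittings of $S-B=S_\Delta-B$ differ by a stabilization, so they have the same value of $\phi$.
\end{proof}

\section{Minimal Genus Common Stabilizations}

Let $V$ and $W$ be the sides of $H$. We use the letter $D$ for compressing disks in $V$, and $E$ for those in $W$.

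\begin{lem}
\label{l:components}
Suppose $H$ is obtained by adding one trivial handle to $G$, and also by adding one to $G'$. If the two corresponding edges lie in the same component of $\Gamma(H)$, then $G$ and $G'$ are isotopic.
\end{lem}

\begin{proof}
Suppose $D\cap E=\emptyset$, and let $H_{DE}$ be the result of surgering $H$ along both disks. Each chamber of $H_{DE}$ is a component of $V|D$ or of $W|E$, with at most one 2-handle attached. This component is a compression body of genus less than $g$, and its $\partial_+$, pushed inward, is a Heegaard surface of the chamber. Let $\phi(D,E)$ be the value of $\phi$ on this chamber splitting.

If $D'$ misses both $D$ and $E$, then it is an aligned surgery disk for $H_{DE}$. Surgery along it gives the chamber splitting of $H_{DD'E}$ which comes from the components of $V|(D\cup D')$ and $W|E$. This is symmetric in $D$ and $D'$, so $\phi(D,E)=\phi(D',E)$. Any two compressing disks in $V$ which miss $E$ are joined by a chain of such disks. Hence $\phi(D,E)$ depends only on $E$. By symmetry it also depends only on $D$, and we may write
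\[\phi(D)=\phi(D,E)=\phi(E).\]

Next, suppose $|D\cap E|=1$. As $g\ge2$, the sphere $\partial N(D\cup E)$ is cut by $H$ into compressing disks $D^*$ and $E^*$, which we push off each other. Then $D,E^*,D^*,E$ is a chain, so $\phi(D)$ and $\phi(E)$ are again defined and equal.

The construction treats $V$ and $W$ alike and is invariant under isotopies of $M$, so equivalent disks have the same value. Thus $\phi$ is constant on each component of $\Gamma(H)$ which contains an edge.

Finally, let $D$ and $E$ be the dual disks of the handle added to $G$. Then $H_{DE^*}$ consists of a copy of $G$ and a sphere which bounds a ball missing it. Erasing this sphere, we get $\phi(D)=[G]$ from Theorem \ref{t:phi}(3). Likewise, the other edge has the value $[G']$. So $[G]=[G']$, and both surfaces already have genus $g-1$.
\end{proof}

We now drop the standing assumptions of Section \ref{s:prelim}.

\begin{thm}
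\label{t:main}
Let $M$ be a 3-manifold with empty or incompressible boundary. Let $F$ and $F'$ be non-isotopic strongly irreducible Heegaard surfaces which partition $\partial M$ in the same way, and let $H$ be their common stabilization of least genus. Then either $H$ is critical, or $M$ contains a closed incompressible surface which is not boundary parallel.
\end{thm}

\begin{proof}
Since $\Gamma(F)$ and $\Gamma(F')$ have no edges, neither surface has a trivial handle, and $M$ is irreducible by Theorem \ref{t:haken}(1). By Theorems \ref{t:wald} and \ref{t:st}, neither $S^3$ nor $T\times I$ has two such surfaces with the same partition. The genus $g$ of $H$ exceeds the genera of both $F$ and $F'$, since neither is a stabilization of the other. In particular $g\ge2$.

Suppose every closed incompressible surface in $M$ is boundary parallel. Then $(*)$ holds, so all of the standing assumptions are satisfied. Let $G$ and $G'$ be the stabilizations of $F$ and $F'$ of genus $g-1$. By the minimality of $g$ they are not isotopic. By Lemma \ref{l:components}, $\Gamma(H)$ has edges in two different components. So $H$ is critical.
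\end{proof}

\noindent {\bf Note.} Only $(*)$ was used, so the incompressible surface can always be taken to be a descendant of $H$.

\section{An Open Question}

When $\partial M\ne\emptyset$, a disconnected surface may fail to be boundary parallel only because two of its components are parallel to the same component of $\partial M$. This is a familiar issue for the theorem of Casson and Gordon, where it comes from boundary stabilization (see \cite{moriah}, \cite{sedgwick}). The argument of \cite{b02} does not exclude it. In Lemma 7.11 of the arXiv version, a boundary parallel thin surface is taken to cobound a product with part of $\partial M$, as it is here. Two parallel components would not give a contradiction, since the product between them has a strongly irreducible splitting, obtained by tubing its two ends together.

Our method does restrict this situation. Call $M$ {\it small} if every closed {\it connected} incompressible surface in it is boundary parallel.

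\begin{thm}
In Theorem \ref{t:main}, suppose that $M$ is small and that $H$, of genus $g$, is not critical. Then all of the following hold.
\begin{enumerate}
\item Some descendant of $H$ has two components parallel to the same component of $\partial M$.
\item $F$ and $F'$ are related by stabilizations, boundary stabilizations and their inverses, through surfaces of genus less than $g$.
\item Both $F$ and $F'$ have genus at most $g-2$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from the Note above.

For (2), let $[G]$ now denote the class of $G$ under the moves in (2), and repeat the argument with smallness in place of $(*)$. The components of an incompressible surface cut off collars which are nested or disjoint. So there is still a main chamber outside all of them, and the other chambers are products, which embed in $S^3$. The only step which changes is the use of Lemma \ref{l:chain} in Claim \ref{c:disks}.

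Suppose, then, that $\Delta\subset X$ and $\Delta'\subset Y$ are not joined by a chain, and adopt the notation of the proof of that Lemma. Align $K$ with disk systems defining $A$ and $A'$. As in Claim \ref{c:disks}, $\phi_\Delta(K)$ and $\phi_{\Delta'}(K)$ are the classes of the resulting surfaces in the main chambers of $S_1$ and $S_2$. These chambers contain the main chamber $Z$ of $(S-\Sigma)\cup\partial Q$. Up to symmetry there are three cases.
\begin{itemize}
\item If $Z$ is not contained in $X\cup Y$, then both classes are $[K_Z]$.
\item If $Z=Q$, then $\Sigma$ is a Heegaard surface of $M$, and the classes are $[K_Y]$ and $[K_X]$. Each of $K_X$ and $K_Y$ is a Heegaard surface of a side of $\Sigma$, so both classes equal $[\Sigma]$ by Theorem \ref{t:st}.
\item If $Z$ is the closure of a component of $X-A$, then the classes are $[L]$ and $[K_X]$, where $L\subset Z$ is obtained from $K_X$ by the surgeries. One side of $L$ is obtained from one side of $K_X$ by cutting along disks and taking a component. So $K_X$ is a Heegaard surface of the other side of $L$, and $[K_X]=[L]$ by Theorem \ref{t:st}.
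\end{itemize}
The proof of Lemma \ref{l:components} now gives $[F]=[G]=[G']=[F']$.

For (3), note that $M$ is not a compression body, so each of its Heegaard surfaces compresses to both sides. After a boundary stabilization, the meridian disk of the new tube therefore misses a compressing disk on the opposite side. So $F$ is not a boundary stabilization, and it has no trivial handle. If its genus were $g-1$, then no move in (2) could change its isotopy class, and $F'$ would be isotopic to $F$. The same applies to $F'$.
\end{proof}

Thus the surface in Theorem \ref{t:main} can be taken to be connected unless (1), (2) and (3) all hold. We do not know whether this exception occurs.

\begin{quest}
Is there a small 3-manifold with non-empty boundary, containing non-isotopic strongly irreducible Heegaard surfaces with the same partition, whose common stabilization of least genus is not critical?
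\end{quest}

\end{document}
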